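\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{result}{Result}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Coherent noise, stress records and the\\ exact distribution of event sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the coherent noise model of Newman and Sneppen for its stationary
distribution of event sizes, for general stress and threshold distributions
and any aging rate $f$.  No time-averaged approximation is made.  When the
hazard rates of thresholds and stresses have a limiting ratio $a>0$, we prove
that the small-$f$ event size exponent $\tau$ depends on $a$ alone, and we
determine it exactly.  It is always less than two, and it falls continuously to
one at a critical ratio between $2/5$ and $1/2$, beyond which the power law
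disappears.  The largest events follow a multifractal law, which we also
calculate.  For uniform thresholds and weak power-law stresses we find that the
distribution at $f=0$ is asymptotically a Bessel function of
$\sqrt{\log(1/s)}$.  For Lorentzian stresses this gives $\tau=1$ in place of
the predicted $3/2$.
\end{abstract}

\section{Introduction}
Earthquakes, mass extinctions and pulsar glitches all occur with a very broad
range of sizes, and much effort has gone into finding simple mechanisms which
produce such a range without fine tuning.  The best known is self-organized
criticality~\cite{BTW}, in which the agents of a system pass disturbances on to
one another.  A second is the random multiplicative process with an additive
source.  For this mechanism there is a complete theory, due to
Kesten~\cite{Kesten} and Goldie~\cite{Goldie}, which gives the exponent as the
root of an equation for the moments of the multiplier.

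A third mechanism, coherent noise, was put forward by Newman and
Sneppen~\cite{NS,SN}.  Here the agents do not interact, but all feel the same
random stress.  The model has been applied to each of the three phenomena
above~\cite{NS,Newman,MW}.  Its central result~\cite{SN} is that event sizes
$s$ are distributed as $s^{-\tau}$ with $\tau=1+\alpha$, where the tail integral
of the stress density scales as the $\alpha$th power of the density.  This
gives $\tau=2$ for exponential stresses and $\tau=3/2$ for Lorentzian ones.

The derivation, however, rests on the ``time-averaged approximation'' (TAA),
which replaces the fluctuating state of the system by its mean.  The exponents
measured in Ref.~\cite{SN} for these two cases were $1.85\pm0.03$ and
$1.30\pm0.08$, and the authors attributed the difference to the neglected
fluctuations.  Later work has not, to our knowledge, brought these under
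control.  Wilke, Altmeyer and Martinetz~\cite{WAM} derived the master equation
for the mean state and built on it a time-dependent mean-field theory of
aftershocks; they also suggested that a multifractal analysis might be useful.
Celikoglu, Tirnakli and Duarte Queir\'os~\cite{CTQ} found numerically that
$\tau$ varies with the strength of the noise.  They wrote down a master equation
for the fluctuations but did not solve it.  Sarlis and
Christopoulos~\cite{SC} used the step structure of the state to calculate the
expected size of the next event.  Rigorous results based on the records of the
stress were obtained by Fontes, Grejo and Marques~\cite{FGM} for a related model
in which births are independent of extinctions.  In that model an event does not
supply the agents for later events.

In this paper we find the event size distribution exactly.  The key observation
is that the effect of a whole stretch of history can be summarized by one random
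affine map, and that these maps obey a closed recursion as the stress level is
raised.  The coherent noise model then becomes a multiplicative process, indexed
by stress records, whose multiplier has a distribution which we can calculate.
The fluctuations turn out to change both the exponent and the condition for a
power law to exist.

Section~\ref{model} defines the model and Section~\ref{results} states our
results.  In Section~\ref{analysis} we derive the solution and the exponents,
and in Section~\ref{beyond} the sharp asymptotic forms.
Sections~\ref{discuss} and~\ref{conclude} contain a discussion and our
conclusions.

\section{The model}
\label{model}
Each of $N$ agents carries a threshold drawn from a density
$p_{\rm thresh}(x)$.  A time-step has two parts:
\begin{enumerate}
\item A stress $\eta$ is drawn from a density $p_{\rm stress}(\eta)$.  Every
agent whose threshold is below $\eta$ moves, and draws a fresh threshold.
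\item Each agent ages with probability $f$, and if so draws a fresh threshold.
\end{enumerate}
All draws are independent.  We take $0<f<1$ and write $\phi=1-f$.

Given the stresses, the agents are independent.  The fraction $s(t)$ which move
at time $t$ in the limit $N=\infty$ is therefore the conditional probability,
given the stresses, that one agent moves.  (For finite $N$ the number which move
is conditionally binomial with parameters $N$ and $s(t)$.  Aging exactly $fN$
agents, as in Ref.~\cite{SN}, gives the same $N=\infty$ dynamics.)  An agent
forgets its past when it ages, so starting in the infinitely remote past defines
a unique stationary process.  We write $s=s(0)$, and use $\Pr$ and $\av{\cdot}$
for probabilities and averages over the stresses.  The exponent $\tau$ refers to
a cumulative distribution falling as $s^{1-\tau}$.

We measure stresses and thresholds by their \emph{level}
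\begin{equation}
\ell(x)=-\log\int_x^\infty p_{\rm stress}(\eta)\dd\eta .
\end{equation}
Stress levels are then exponentially distributed with mean one.  Let $F(\ell)$
be the probability that a fresh threshold has level below $\ell$, and put
$Q=1-F$.  We assume throughout that $p_{\rm stress}>0$ wherever
$p_{\rm thresh}>0$.  Then, up to the level $\ell_*\le\infty$ at which $Q$
vanishes,
\begin{equation}
Q(\ell)=\exp\Bigl[-\int_0^\ell h(\lambda)\dd\lambda\Bigr],\qquad
h(\ell(x))=\frac{p_{\rm thresh}(x)\big/\int_x^\infty p_{\rm thresh}}
{p_{\rm stress}(x)\big/\int_x^\infty p_{\rm stress}} .
\end{equation}
The two distributions enter only through the ratio $h$ of their hazard rates.
If both are exponential, with means $\sigma$ for the stresses and $\sigma'$ for
the thresholds, then $h$ is the constant $a=\sigma/\sigma'$.  This is the case
simulated in Figure~3 of Ref.~\cite{SN}.  If both are Gaussian, or both have
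power-law tails, $h$ tends to a positive constant as $\ell\to\infty$.

\section{Exact results}
\label{results}
Our first result holds for every choice of the parameters.  For each $\ell>0$
we construct a random integer $T$ and a random affine map $g$ as follows.  Draw
an exponential variable $E$ of mean one.  If $E\ge\ell$, put $T=1$ and
$g(z)=F(\ell)(f+\phi z)$.  Otherwise take two independent pairs $(T',g')$ and
$(T'',g'')$ of level $\ell-E$, and put
\begin{equation}
T=T'+T'',\qquad
g(z)=\theta\,g''(g'(z))+(1-\theta)(1-\phi^T+\phi^Tz),\qquad
\theta=\frac{Q(\ell)}{Q(\ell-E)},
\label{grec}
\end{equation}
with $\theta=0$ if $\ell\ge\ell_*$.  The construction ends after finitely many
steps.

\begin{result}
\label{r1}
Let $\ell_1<\ell_2<\cdots$ be a Poisson process of unit rate on $(0,\infty)$,
and let $g_1,g_2,\ldots$ be conditionally independent maps of these levels.  The
stationary event size is distributed as
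\begin{equation}
s=\lim_{n\to\infty}g_1(g_2(\cdots g_n(0)\cdots)).
\label{solution}
\end{equation}
If $\ell_*<\infty$, then $s$ tends to a limit $s_*$ as $f\to0$, with moments
$\av{s_*^n}=\exp\bigl[-\int_0^{\ell_*}(1-m_\ell(n))\dd\ell\bigr]$.  Here
$m_\ell(0)=1$ and, for $n\ge1$,
\begin{equation}
\frac{\mathrm{d}m_\ell(n)}{\mathrm{d}\ell}
=m_\ell(n)^2-m_\ell(n)+n\,h(\ell)\,[m_\ell(n-1)-m_\ell(n)],\qquad m_0(n)=0.
\label{riccati}
\end{equation}
\end{result}

The exponents are governed by the equation in distribution
\begin{equation}
W\overset{d}{=}1-U^a\,(1-W'W''),
\label{fixed}
\end{equation}
where $U$ is uniform on $(0,1)$, $W'$ and $W''$ are copies of $W$, and the three
are independent.  We write $m(q)=\av{W^q}$ and $\mu(a)=-\av{\log W}$.

\begin{result}
\label{r2}
For $0<a<1$, Equation~\eqref{fixed} has exactly one solution on $[0,1]$ other
than $W=1$.  Its integer moments are $m(0)=1$ and
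\begin{equation}
m(n)=\tfrac12\Bigl[1+na-\sqrt{(1+na)^2-4na\,m(n-1)}\Bigr],
\label{radicals}
\end{equation}
and for real $q>0$
\begin{equation}
m(q)=\sum_{n\ge0}\binom qn\frac{(-1)^nv_n}{1+na},\qquad
v_n=\sum_{k=0}^n\binom nk(-1)^km(k)^2 .
\label{series}
\end{equation}
There is a unique $a_c$ with $\mu(a_c)=1$, and $2/5<a_c<1/2$.  The equation
\begin{equation}
m(\kappa)=1-\kappa
\label{kappa}
\end{equation}
has a positive root if and only if $a<a_c$.  This root is unique, satisfies
$\kappa<1-a$, and decreases continuously from $1$ to $0$ as $a$ goes from $0$ to
$a_c$.  As $a\to0$,
\begin{equation}
\kappa=1-a-a^2\,[\log(1/a)-1+C_{\rm E}]+o(a^2),
\label{smalla}
\end{equation}
where $C_{\rm E}$ is Euler's constant.
\end{result}

We put $\kappa=0$ for $a\ge a_c$, and $W=1$ for $a\ge1$.  The main result of the
paper is that the event size exponent is $\tau=1+\kappa$, in the following
precise sense.

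\begin{result}
\label{r3}
Suppose that $\ell_*=\infty$ and $h(\ell)\to a\in(0,\infty)$.  As $f\to0$ with
the stresses fixed, $s/f$ increases to a limit $S\le\infty$.
\begin{enumerate}
\item[(i)] If $a<a_c$, then $S$ is finite and $\Pr(S>z)=z^{-\kappa+o(1)}$ as
$z\to\infty$.
\item[(ii)] If in addition $h$ is constant, then $z^\kappa\Pr(S>z)$ tends to a
finite positive constant.
\item[(iii)] For every $a$ and every $0<\gamma<1$, as $f\to0$,
\begin{equation}
\Pr(s>f^\gamma)=f^{I(\gamma)+o(1)},\qquad
I(\gamma)=\sup_{q\ge\kappa}\,[1-m(q)-q\gamma].
\label{ldp}
\end{equation}
Moreover $\av{s^q}=f^{1-m(q)+o(1)}$ for every $q>\kappa$.
\item[(iv)] If $a>a_c$, then on the event $s>0$ we have $S=\infty$ almost
surely, and $\log s/\log f\to\mu(a)<1$ in probability.
\end{enumerate}
\end{result}

To read Equation~\eqref{ldp}, put $\gamma_*=-m'(\kappa)$.  For
$\gamma\ge\gamma_*$ the supremum is at $q=\kappa$, and
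$I(\gamma)=\kappa(1-\gamma)$.  When $a<a_c$ the power law therefore extends from
$s\approx f$ to $s\approx f^{\gamma_*}$.  For $\gamma<\gamma_*$ the function $I$
is strictly convex, and the local exponent $1-I'(\gamma)$ grows without bound as
$\gamma\to0$.  This is the multifractal range.

Our last result concerns the uniform thresholds and power-law stresses of
Ref.~\cite{SN}.

\begin{result}
\label{r4}
Let the thresholds be uniform on $[0,1]$, and let $\eta=\sigma\xi$, where $\xi$
has a fixed density, positive on $(0,\infty)$, with
$\Pr(\xi>x)\sim cx^{-\beta}$ for some $c,\beta>0$.  Let $\mathcal N(z)$ be
either the upper or the lower limit of $\Pr(s_*>z)/\Pr(\eta>1)$ as $\sigma\to0$.
Then, as $z\to0$,
\begin{equation}
\mathcal N(z)\sim\e^{-\beta H_\beta}\,
I_0\Bigl(2\sqrt{\beta\log(1/z)}\Bigr),\qquad
H_\beta=-\int_0^1\log(1-u^{1/\beta})\dd u,
\label{bessel}
\end{equation}
where $I_0$ is the modified Bessel function.
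\end{result}

The quantity $\mathcal N(z)$ counts the events larger than $z$ per
system-spanning event.  It grows more slowly than any power of $1/z$, so that
$\tau=1$ for every $\beta$.  The TAA predicts $\tau=2-1/(1+\beta)$.

\section{Analysis}
\label{analysis}
We begin by reading the stresses backwards in time, as in Ref.~\cite{FGM}.  Put
$t_1=0$, and let $t_{i+1}$ be the last time before $t_i$ at which the stress was
greater than at $t_i$.  Let $\ell_i$ be the level of the stress at $t_i$.

By a \emph{block} of level $\ell$ we mean the sequence obtained by drawing
stresses until one exceeds level $\ell$, and discarding that one.  We write
$T-1$ for its length, so that $T$ is geometric with mean $\e^\ell$.  The
distribution of a block is unchanged by reversing it.  The amount by which the
discarded stress exceeds $\ell$ is exponential and independent of the block.
Hence the $\ell_i$ form a Poisson process of unit rate and, given these levels,
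the stretches strictly between $t_{i+1}$ and $t_i$ are independent blocks of
levels $\ell_i$.

Place a block of level $\ell$ at times $1,\ldots,T-1$.  For $0\le k<T$, consider
an agent which has a fresh threshold at the end of step $k$ and does not age
afterwards.  Let $w(k)$ be the probability, given the stresses, that its level
is below $\ell$ at the end of step $T-1$.  Define
\begin{equation}
W=w(0),\qquad Y=\sum_{k=0}^{T-1}w(k),\qquad
g(z)=\phi^TWz+f\sum_{k=0}^{T-1}\phi^{T-1-k}w(k).
\label{gdef}
\end{equation}
A subscript $\ell$ on $W$, $Y$ or $T$ will indicate the level, and a superscript
$(i)$ the block belonging to the $i$th record.  The map of that block is $g_i$.
We claim that
\begin{equation}
s(t_i)=g_i(s(t_{i+1})).
\label{step}
\end{equation}
To see this, shift time so that $t_{i+1}=0$ and $t_i=T$.  With probability
$f\phi^{T-1-k}$ the last aging of an agent before time $T$ occurs at step
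$k\ge0$, and the agent then moves at time $T$ with probability $w(k)$.  With
probability $\phi^T$ it does not age in these steps.  In that case it can move
at time $T$ only if it moved at time $0$, since otherwise its level stays above
$\ell_{i+1}>\ell_i$.  This contributes $\phi^TWs(t_{i+1})$, and proves
Equation~\eqref{step}.  Each $g_i$ has slope at most $\phi<1$, so
Equation~\eqref{solution} follows.

Next we find the distribution of $g$.  A block of level $\ell$ is empty with
probability $\e^{-\ell}$, and then $T=1$ and $W=Y=F(\ell)$.  A block with stress
levels $y_1,\ldots,y_n$ has probability density $\e^{-\ell}\prod_j\e^{-y_j}$.
If $\lambda$ is the largest of these levels, the density can be written as
\[
\e^{-(\ell-\lambda)}\Bigl(\e^{-\lambda}\prod_{\rm before}\e^{-y_j}\Bigr)
\Bigl(\e^{-\lambda}\prod_{\rm after}\e^{-y_j}\Bigr).
\]
Thus $\lambda=\ell-E$ with $E$ exponential, and the stresses before and after
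the largest are independent blocks of level $\lambda$.  We mark them by one and
two primes.\footnote{Repeated splitting at the maximum gives the Cartesian tree
of the sequence~\cite{Vuillemin}.  Read in the direction of increasing level, it
resembles the decimation used for random spin chains~\cite{Fisher}.  A different
recursion on the same random tree appears in Ref.~\cite{HMP}.}

The probability that our agent ends the block below level $\lambda$ is
$\tilde w(k)=w'(k)W''$ for $k<T'$, and $\tilde w(k)=w''(k-T')$ for $k\ge T'$.
Now comes the step which makes the model solvable.  An agent which draws a level
above $\lambda$ keeps it for the rest of the block.  Whenever that draw takes
place, the level exceeds $\ell$ with the same conditional probability
$\theta=Q(\ell)/Q(\lambda)$.  Therefore
\begin{equation}
1-w(k)=\theta\,[1-\tilde w(k)]\qquad\text{for all }k.
\end{equation}
Substituting in Equation~\eqref{gdef} gives Equation~\eqref{grec}, and also
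\begin{equation}
W=1-\theta+\theta W'W'',\qquad Y=(1-\theta)T+\theta\,(Y'W''+Y'').
\label{wrec}
\end{equation}
These two equations cover the empty block too, if we set $Q=1$ and $W=Y=0$ at
levels $\lambda\le0$.

Put $m_\ell(q)=\av{W_\ell^q}$.  For $\ell<\ell_*$, Equation~\eqref{wrec} gives
\[
m_\ell(n)=\e^{-\ell}F(\ell)^n+\int_0^\ell\e^{\lambda-\ell}
\Bigl\langle\Bigl[1-\frac{Q(\ell)}{Q(\lambda)}
(1-W'_\lambda W''_\lambda)\Bigr]^n\Bigr\rangle\dd\lambda ,
\]
and differentiation with $\mathrm{d}Q/\mathrm{d}\ell=-hQ$ yields
Equation~\eqref{riccati}.  The product formula for a marked Poisson
process~\cite{LP} shows that, for $q>0$,
\begin{equation}
\Pi_\ell=\prod_{\ell_i\le\ell}W^{(i)}\qquad\text{satisfies}\qquad
\av{\Pi_\ell^q}=\exp\Bigl[-\int_0^\ell(1-m_\lambda(q))\dd\lambda\Bigr].
\label{product}
\end{equation}
If $\ell_*<\infty$, the first record above $\ell_*$ moves every agent.  As
$f\to0$, the finitely many maps below that level tend to $z\mapsto W^{(i)}z$.
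Hence $s\to s_*=\Pi_{\ell_*}$, which completes the proof of Result~\ref{r1}.

\medskip
We turn to Result~\ref{r2}, using the monotone iteration which is standard for
distributional equations~\cite{AB}.  Attach an independent copy of $E$ to each
vertex of an infinite binary tree, and use these same variables in
Equation~\eqref{wrec} for all $\ell$ and all $h$.  Then $T_\ell$ is a Yule
process, that is, a population whose members each split in two at unit rate.
For constant $h=a$ the recursion reads
\[
W_\ell=1-\e^{-a\min(E,\ell)}\,(1-W'_{\ell-E}W''_{\ell-E}).
\]
Induction over the finite part of the tree which is used shows that $W_\ell$ is
nondecreasing in both $\ell$ and $a$.  Its limit $W$ solves
Equation~\eqref{fixed} with $U=\e^{-E}$.  From here on, $W$ without a label
denotes this limit.

For general $h$, the case $n=1$ of Equation~\eqref{riccati} says that
$r=1/(1-m_\ell(1))$ obeys the linear equation
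$\mathrm{d}r/\mathrm{d}\ell=1-(1-h)r$, with $r(0)=1$.  So if $h\to a$, then
$m_\ell(1)\to\min(a,1)$, and in particular $\av W=\min(a,1)$.  For constant
$h=a<1$ we have $r=(1-a\e^{-(1-a)\ell})/(1-a)$, whence
\begin{equation}
\av{|W-W_\ell|}=a-m_\ell(1)\le\e^{-(1-a)\ell}.
\label{wrate}
\end{equation}
If $h$ merely tends to $a$, fix $d$ and $\eps$.  For large $\ell$, the same
induction shows that $W_\ell$ is at least the variable of level $d$ built with
constant $h=a-\eps$.  So is $W$.  The mean of this common lower bound can be
made arbitrarily close to $\min(a,1)$, and therefore $\av{|W_\ell-W|}\to0$.  In
particular
\begin{equation}
m_\ell(q)\to m(q)\qquad\text{for all }q>0.
\label{mconv}
\end{equation}

Now let $a<1$.  Given any solution of Equation~\eqref{fixed} on $[0,1]$, place
independent copies of it at generation $n$ of the tree and apply the equation
towards the root.  The value at the root is at least $W_\ell$ whenever the
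recursion for $W_\ell$ stops before generation $n$.  Letting $n$ and then $\ell$
tend to infinity, we see that every solution stochastically dominates $W$.
Taking means in Equation~\eqref{fixed} shows that every solution has mean $a$
or~$1$.  It is therefore distributed as $W$, or equal to~$1$.

We have $W\ge1-U^a>0$, so $\mu(a)$ is finite.  Also $\Pr(W=1)=\Pr(W=1)^2$, so
that $W<1$, and Equation~\eqref{fixed} then shows that $W$ has a density.  For
constant $h$ the right-hand side of Equation~\eqref{riccati} converges, and its
limit must be zero because $m_\ell(n)$ is bounded.  Thus
\begin{equation}
m(n)^2-(1+na)\,m(n)+na\,m(n-1)=0.
\label{quadratic}
\end{equation}
The quadratic is not positive at $m(n)=1$, so $m(n)<1$ is its smaller root.
This is Equation~\eqref{radicals}.  Since $v_n=\av{(1-W'W'')^n}$, we have
$\av{(1-W)^n}=v_n/(1+na)$.  Expanding $W^q$ and $\log W$ in powers of $1-W$
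gives Equation~\eqref{series} and
\begin{equation}
\mu(a)=\sum_{n\ge1}\frac{v_n}{n(1+na)} .
\label{mu}
\end{equation}

On our tree $W$ is nondecreasing in $a$ and has mean $a$, so changing $a$ by
$\delta$ changes $W$ by exactly $|\delta|$ in mean absolute value.  With the
bound $W\ge1-U^a$, this shows that $m(q)$ is continuous and strictly increasing
in $a$, and that $\mu$ is continuous and strictly decreasing.  At $a=2/5$,
Jensen's inequality gives $v_n\ge(21/25)^n$, and the first nine terms of
Equation~\eqref{mu} already exceed $1.002$.  At $a=1/2$ we have $v_1=3/4$ and
$v_n\le v_2=2-\sqrt2$ for $n\ge2$, so that
$\mu\le\frac12+\frac56(2-\sqrt2)<0.99$.  Hence $a_c$ exists, is unique, and lies
in $(2/5,1/2)$.

The function
\begin{equation}
\psi(q)=q+m(q)-1
\end{equation}
is strictly convex, with $\psi(0)=0$, $\psi(1)=a$ and right derivative
$\psi'(0)=1-\mu(a)$.  It has a positive zero $\kappa$ precisely when $\mu>1$.
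This zero is unique and less than one, and $1-\kappa=m(\kappa)>m(1)=a$.  It is
continuous and decreasing in $a$ because $\psi$ is continuous and increasing.
It tends to $0$ at $a_c$, where $\psi(q)>0$ for all $q>0$.  It tends to $1$ as
$a\to0$, because $m(q)\le a^q$ for $q<1$.

For the expansion, note that Equation~\eqref{quadratic} gives $m(2)\le2a^2$,
while $\av{W'W''}=a^2$.  So $W/a$ has bounded second moment and tends to $E$ in
probability as $a\to0$.  With $\eps=1-\kappa$ and $\av{E\log E}=1-C_{\rm E}$,
Equation~\eqref{kappa} becomes
\[
\eps=a^{1-\eps}\av{(W/a)^{1-\eps}}
=a^{1-\eps}\,[1-(1-C_{\rm E}+o(1))\,\eps].
\]
Eventually $\eps\le a^\kappa\le\sqrt a$, so $a^{-\eps}\to1$ and $\eps\sim a$.
Substituting this twice into the right-hand side gives
Equation~\eqref{smalla}.  This proves Result~\ref{r2}.

\medskip
We can now prove parts (i), (iii) and (iv) of Result~\ref{r3}.  By
Equations~\eqref{solution} and~\eqref{gdef}, $s/f$ is a power series in $\phi$
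with non-negative coefficients.  As $f\to0$ it increases to
\begin{equation}
S=\sum_{i\ge1}W^{(1)}\cdots W^{(i-1)}\,Y^{(i)} .
\label{S}
\end{equation}
Put $L=\log(1/f)$ and $D_\ell=\sum_{\ell_i\le\ell}T^{(i)}$.  The latter is the
time since the last stress above level $\ell$, so
$\Pr(D_\ell\ge n)=(1-\e^{-\ell})^n$.  Equations~\eqref{product}
and~\eqref{mconv} give
\begin{equation}
\av{\Pi_\ell^q}=\e^{[\psi(q)-q+o(1)]\ell}.
\label{pimoment}
\end{equation}

For the upper bounds we use $g(z)\le W_\ell z+fT_\ell$, and the fact that no
event is larger than one.  For any integer $n$, iteration of
Equation~\eqref{step} gives
\begin{equation}
s\le\Pi_n+f\sum_{k=0}^{n-1}\Pi_k\,(D_{k+1}-D_k),\qquad
S\le\sum_{k\ge0}\Pi_k\,(D_{k+1}-D_k).
\end{equation}
The increment $D_{k+1}-D_k$ is independent of $\Pi_k$, and its $q$th moment is
at most $\av{D_{k+1}^q}=O(\e^{qk})$.  So the $k$th summand has $q$th moment at
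most $\e^{[\psi(q)+o(1)]k}$.  If $0<q<\kappa$, then $\psi(q)<0$ and $q<1$, and
hence $\av{S^q}<\infty$.  If $q>\kappa$, then $\psi(q)>0$.  We take
$n=\lceil L\rceil$ and bound the sum by $n+1$ times its largest term, which
gives $\av{s^q}\le f^{1-m(q)+o(1)}$.  Markov's inequality now yields the upper
bounds in (i) and (iii).

For the lower bounds we keep one term of the series for $s$.  If $i$ is the
first record above $\ell$, then
\begin{equation}
s/f\ge\phi^{\,D_\ell+T^{(i)}}\,\Pi_\ell\,Y^{(i)},
\label{oneterm}
\end{equation}
and $(T^{(i)},Y^{(i)})$ is independent of $(D_\ell,\Pi_\ell)$.  At all
sufficiently high levels, Equation~\eqref{wrec} gives
\begin{equation}
\min(W_\ell,\,Y_\ell/T_\ell)\ge1-\theta\ge1-\e^{-a\min(E,1)/2}.
\label{tight}
\end{equation}
Also $\e^{-\ell}T_\ell$ tends in distribution to an exponential variable.  Fix
a small $\eps>0$.  It follows that $Y^{(i)}\ge\e^{(1-\eps)\ell}$ and
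$T^{(i)}\le\ell^2\e^\ell$ with probability tending to one.  Further,
$D_\ell\le\ell^2\e^\ell$ except with probability at most $\e^{-\ell^2}$.  When
these three inequalities hold, and $\ell\le(1-\eps)L$ is large, we get
\begin{equation}
s/f\ge\tfrac12\,\Pi_\ell\,\e^{(1-\eps)\ell}.
\label{lowers}
\end{equation}

We estimate $\Pi_\ell$ by the usual exponential change of measure~\cite{DZ}.
Fix $q>0$ and weight each history by $\Pi_\ell^q/\av{\Pi_\ell^q}$.  Markov's
inequality and Equation~\eqref{pimoment}, used at exponents slightly above and
below $q$, show that $\ell^{-1}\log\Pi_\ell$ tends to $\psi'(q)-1$ in the
weighted probability.  The unweighted probability that it lies within $\eps$ of
this value is therefore at least
$(1-o(1))\av{\Pi_\ell^q}\,\e^{-q[\psi'(q)-1+\eps]\ell}$.  The error
$\e^{-\ell^2}$ is negligible in comparison, and so
\begin{equation}
\Pr\Bigl(s/f>\e^{[\psi'(q)-3\eps]\ell}\Bigr)\ge
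\e^{-[q\psi'(q)-\psi(q)+q\eps+o(1)]\ell}
\label{lower}
\end{equation}
as $\ell\to\infty$, uniformly for $\ell\le(1-\eps)L$.  Taking $\ell=(1-\eps)L$
gives $\av{s^q}\ge f^q\e^{[\psi(q)-4q\eps+o(1)]\ell}$, and $\eps\to0$ proves the
statement about moments.

To prove Equation~\eqref{ldp}, put $u=1-\gamma$, so that
$I(\gamma)=\sup_{q\ge\kappa}[qu-\psi(q)]$.  There are two cases.

If $u<\psi'(\kappa)$, then $I(\gamma)=\kappa u$.  Take $q>\kappa$ and
$\ell=uL/(\psi'(q)-3\eps)$, which is below $(1-\eps)L$ for small $\eps$.  As
$\eps\to0$, the power of $f$ on the right of Equation~\eqref{lower} tends to
$u[q-\psi(q)/\psi'(q)]\le uq$.  Letting $q\to\kappa$ gives the required bound.
The same choice with $\log z$ in place of $uL$, together with $S\ge s/f$, gives
the lower bound in (i).

If $u\ge\psi'(\kappa)$, then $a<1$, and $\psi'$ increases strictly to $1$.  So
$\psi'(q_0)=u$ for some $q_0\ge\kappa$, and $I(\gamma)=q_0u-\psi(q_0)$.  Take
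$q>q_0$ and $\ell=(1-\eps)L$.  For small $\eps$ we have
$[\psi'(q)-3\eps]\ell>uL$, so Equation~\eqref{lower} applies.  Letting
$\eps\to0$ and then $q\to q_0$ completes the proof of (iii).

Finally let $a>a_c$.  The event $s>0$ is the event $F(\ell_1)>0$, on which every
$W^{(i)}$ is positive.  By Equation~\eqref{tight}, $\log W_\ell$ has bounded
second moment at high levels, and its mean tends to $-\mu$.  Apart from a fixed
initial range of levels, the Poisson sum $\log\Pi_\ell$ thus has mean
$-[\mu+o(1)]\ell$ and variance $O(\ell)$.  Hence $\ell^{-1}\log\Pi_\ell\to-\mu$
in probability on $s>0$.  Since $\mu<1$, Equation~\eqref{lowers} with
$\ell=(1-\eps)L$ gives $S=\infty$, and $s\ge f^{\mu+o(1)}$ in probability.  The
opposite inequality follows from (iii), because $I(\gamma)>0$ for
$0<\gamma<\mu$, or from $s\le1$ if $\mu=0$.  This proves (iv).

\section{Results beyond logarithmic accuracy}
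\label{beyond}
The estimates above fix exponents but allow slowly varying corrections.  We now
show that there are no such corrections when $h=a<a_c$ is constant.  The terms
of Equation~\eqref{S} depend on the level, so Kesten's theorem does not apply
directly.  We show that the dependence dies away exponentially, and then use a
telescoping identity of the kind found in Goldie's work~\cite{Goldie}.  The
letter $C$ denotes constants independent of $\ell$.

Put $\hat T_\ell=\e^{-\ell}T_\ell$ and $\hat Y_\ell=\e^{-\ell}Y_\ell\le\hat
T_\ell$, both built on the tree of Section~\ref{analysis}.  The process
$\hat T_\ell$ is a martingale with mean $1$ and variance $1-\e^{-\ell}$, so
$\av{|\hat T_{\ell+d}-\hat T_\ell|}\le\e^{-\ell/2}$ for all $d>0$.  When
$E<\ell$, Equation~\eqref{wrec} reads
\[
\hat Y_\ell=(1-\e^{-aE})\hat T_\ell+
\e^{-(1+a)E}\bigl(\hat Y'_{\ell-E}W''_{\ell-E}+\hat Y''_{\ell-E}\bigr).
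\]
Let $\Delta(\ell)=\av{|\hat Y_{\ell+d}-\hat Y_\ell|}\le2$.  By the martingale
property, the event $E\ge\ell$ contributes at most $2\e^{-2\ell}$ to it.  Using
Equation~\eqref{wrate}, we find
\[
\Delta(\ell)\le2\e^{-2\ell}+\e^{-\ell/2}+\int_0^\ell\e^{-(2+a)u}
\bigl[2\Delta(\ell-u)+\e^{-(1-a)(\ell-u)}\bigr]\dd u .
\]
Take $\delta=a/2<1/4$.  The supremum $M$ of $\e^{\delta\ell}\Delta(\ell)$ over
any interval $[0,\ell_0]$ then satisfies $M\le4+2M/(2+\delta)$.  It is thus
bounded independently of $d$ and $\ell_0$.  So $\hat Y_\ell$ has a limit $\hat
Y$, with
\begin{equation}
\av{|\hat Y_\ell-\hat Y|}+\av{|W_\ell-W|}\le C\e^{-\delta\ell},\qquad
\av{\hat Y}\le1 .
\label{rates}
\end{equation}
The limit is positive, because $\hat Y\ge(1-\e^{-aE})\lim\hat T_\ell$.

Now form the series~\eqref{S} using only the records above $\ell$, and multiply
it by $\e^{-\ell}$.  The result is distributed as
\[
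R_\ell=\sum_{i\ge1}\e^{u_i}\,\hat Y^{(i)}_{\ell+u_i}
\prod_{j<i}W^{(j)}_{\ell+u_j},
\]
where the $u_i$ form a Poisson process of unit rate and the superscripts label
independent trees.  Let $R$ be the same series with the limits $\hat Y^{(i)}$
and $W^{(j)}$.  Fix $p=\kappa/2$, so that $m(p)<1-p$.  Since
$\av{\e^{pu_i}}=(1-p)^{-i}$, we have $\av{R^p}<\infty$.  Replacing the factors
by their limits one at a time, and using $W_\ell\le W$ and
Equation~\eqref{rates}, we obtain
\[
\av{|R_\ell-R|^p}\le C\e^{-p\delta\ell}\sum_{i\ge1}
\frac{i\,m(p)^{i-2}}{(1-p)^i}\le C\e^{-p\delta\ell}.
\]
Put $Z_\ell=W_\ell R_\ell$ and $Z=WR$, where $W_\ell$, $W$, $\hat Y_\ell$ and
$\hat Y$ come from one further independent tree.  Then also
$\av{|Z_\ell-Z|^p}\le C\e^{-p\delta\ell}$.

Let $S_i$ be the series~\eqref{S} formed from the records $i,i+1,\ldots$, so
that $S_i=Y^{(i)}+W^{(i)}S_{i+1}$.  Write $G_q(y,z)=(y+z)^q-z^q$.  The
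remainders of the convergent series $S$ tend to zero, and so, for $q>0$,
\[
S^q=\sum_{i\ge1}\bigl(W^{(1)}\cdots W^{(i-1)}\bigr)^q\,
G_q\bigl(Y^{(i)},W^{(i)}S_{i+1}\bigr).
\]
The average of a non-negative sum over Poisson points is the integral over
$\ell$ of the average of the summand with a point inserted at $\ell$ (the Mecke
formula~\cite{LP}).  The records below and above $\ell$ are independent.  With
Equation~\eqref{product}, this gives
\begin{equation}
\av{S^q}=\int_0^\infty\e^{\psi(q)\ell}K_\ell(q)\dd\ell,\qquad
K_\ell(q)=\av{G_q(\hat Y_\ell,Z_\ell)}\,
\exp\int_0^\ell[m_\lambda(q)-m(q)]\dd\lambda .
\label{mellin}
\end{equation}

Let $q$ be complex, with real part $\rho\in(0,1)$.  For $u,v\ge0$ we have
$|u^q-v^q|\le(|q|/\rho)|u-v|^\rho$.  One consequence is that
$m_\lambda(q)-m(q)$ decays exponentially.  Another is that
$|G_q(y,z)|\le Cy^\rho$, so that $K_\ell$ is analytic in the strip.  A third is
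that
\[
|G_q(\hat Y_\ell,Z_\ell)-G_q(\hat Y,Z)|\le
C|\hat Y_\ell-\hat Y|^\rho+C\min(\hat Y,|Z_\ell-Z|)^\rho .
\]
The last term is at most $C\hat Y^{\rho-\eps}|Z_\ell-Z|^\eps$.  Choose $\eps$ so
small that $0<(\rho-\eps)/(1-\eps/p)\le1$ and $\eps<p$.  H\"older's inequality
then bounds its average by $C\av{|Z_\ell-Z|^p}^{\eps/p}\le
C\e^{-\eps\delta\ell}$.  Thus $K_\ell$ converges exponentially fast, uniformly
on compact subsets of the strip, to an analytic function $K$.  Since $\hat Y>0$,
we have $K(\kappa)>0$.

For $0<\rho<\kappa$, Equation~\eqref{mellin} and analytic continuation give
\begin{equation}
\av{S^q}=-\frac{K(q)}{\psi(q)}+
\int_0^\infty\e^{\psi(q)\ell}\,[K_\ell(q)-K(q)]\dd\ell .
\end{equation}
We have $\mathrm{Re}\,\psi(q)\le\psi(\rho)$, so the integral is analytic near
every point of the line $\rho=\kappa$.  The inequality is strict for non-real
$q$, because $W$ has a density.  The only singularity on the line is therefore
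the simple pole $c_0/(\kappa-q)$, with $c_0=K(\kappa)/\psi'(\kappa)>0$.

The Wiener--Ikehara theorem~\cite{Korevaar} states the following.  Let $A$ be
nondecreasing on $[0,\infty)$, and let $\int\e^{-\omega u}\dd A(u)$ converge for
$\mathrm{Re}\,\omega>\omega_0>0$.  If this transform minus
$c_0/(\omega-\omega_0)$ extends continuously to $\mathrm{Re}\,\omega=\omega_0$,
then $A(u)\sim(c_0/\omega_0)\e^{\omega_0u}$.  We apply it to
$A(u)=\av{S\,\mathbf 1(1<S\le\e^u)}$, with $\omega=1-q$ and
$\omega_0=1-\kappa$.  The part of $\av{S^q}$ coming from $S\le1$ is analytic for
$\rho>0$, so the hypothesis holds.  An integration by parts now gives
\begin{equation}
\Pr(S>z)=\int_{\log z}^\infty\e^{-u}\dd A(u)\sim
\frac{K(\kappa)}{\kappa\,\psi'(\kappa)}\,z^{-\kappa}.
\end{equation}
This proves part (ii), and completes Result~\ref{r3}.

\medskip
It remains to prove Result~\ref{r4}.  Here $\Pr(\eta>1)=\e^{-\ell_*}$.  Summing
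over the number of records below $\ell_*$, we have
\begin{equation}
\frac{\Pr(s_*>z)}{\Pr(\eta>1)}=\sum_{n\ge0}\frac1{n!}\int_{[0,\ell_*]^n}
\Pr\Bigl(\prod_{j=1}^nW^{(j)}_{\ell_*-u_j}>z\Bigr)\dd u_1\cdots\dd u_n ,
\label{expansion}
\end{equation}
with independent factors.  Write $F_1=F(\ell)$ and $F_2=F(\ell-E)$.  The first
draw of an agent must be below $\ell$ if it is to end the block there, so
$W_\ell\le F_1$, and likewise $W'W''\le F_2^2$.  Since
$1-\theta=(F_1-F_2)/(1-F_2)$, Equation~\eqref{wrec} gives
\[
F_1-F_2\le W_\ell\le\min(F_1,\;F_1-F_2+2F_1^2).
\]
The power-law tail implies that $F(\ell_*-u)\to\e^{-u/\beta}$ as $\sigma\to0$.
At $\ell=\ell_*-\beta y$ the lower and upper bounds therefore tend to
$\e^{-y-\chi^+}$ and $\e^{-y-\chi^-}$, where
\[
\chi^+=-\log(1-U^{1/\beta}),\qquad
\chi^-=-\log\min(1,\;1-U^{1/\beta}+2\e^{-y}).
\]

Put $X=\log(1/z)$.  For small $\sigma$ the integrand in
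Equation~\eqref{expansion} vanishes unless every $u_j\le\beta X+1$, so we may
pass to the limit in the bounds by Fatou's lemma.  Thus $\mathcal N(z)$ lies
between two sums of the form
\begin{equation}
\sum_{n\ge0}\frac{(\beta X)^n}{(n!)^2}\,\pi_n,\qquad
\pi_n=\Pr\Bigl(\sum_{j=1}^n\chi_j<X-\sum_{j=1}^ny_j\Bigr).
\label{besselsum}
\end{equation}
Here $(y_1,\ldots,y_n)$ is uniform on the simplex $y_j>0$, $\sum y_j<X$, whose
volume is $X^n/n!$.  The lower sum uses $\chi^+$.  The upper sum uses $\chi^-$
and a weak inequality.

The weights in Equation~\eqref{besselsum} add up to $I_0(2\sqrt{\beta X})$.
Successive weights have ratio $\beta X/(n+1)^2$, so as $X\to\infty$ they
concentrate on $n\sim\sqrt{\beta X}$.  Each $y_j$, and also the gap
$X-\sum y_j$, exceeds $v$ with probability $(1-v/X)^n$.  For such $n$,
therefore, $y_j\to\infty$ in probability, and $\av{|\chi_j^+-\chi_j^-|}\to0$ by
dominated convergence.  The $\chi_j^+$ are independent with mean $H_\beta$, so
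in both sums $n^{-1}\sum\chi_j\to H_\beta$ in probability.  For any $b>0$, the
gap exceeds $bn$ with probability $(1-bn/X)^n\to\e^{-\beta b}$.  Hence
$\pi_n\to\e^{-\beta H_\beta}$, and Equation~\eqref{bessel} follows.

\section{Discussion}
\label{discuss}
Equation~\eqref{S} shows where the power law comes from.  Each step back to an
earlier record lengthens the time available for aging by a factor of about
$\e^E$, but only a fraction $W$ of the agents so collected remains within reach
of later stresses.  The net multiplier is $W\e^E$, with the two factors
independent, and Equation~\eqref{kappa} is Kesten's condition
$\av{(W\e^E)^\kappa}=1$.  Coherent noise and multiplicative noise have been
treated as distinct mechanisms~\cite{SN,WAM}, partly because only the first has
aftershocks.  Our solution is consistent with that difference, since the
multiplication proceeds along the records and not along the time axis.

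The results correct the conclusions of Ref.~\cite{SN} in three ways.

(i) For exponential stresses and thresholds, the TAA gives $\tau=2$ if the
variation of $p_{\rm thresh}$ is neglected.  If the variation is kept, it gives
$s\propto\e^{(1-a)\ell}$, and hence $\tau=1+1/(1-a)>2+a$.  The true exponent is
below $2-a$, so the TAA correction has the wrong sign.

(ii) The simulations of Ref.~\cite{SN} suggested that the power law survives as
long as thresholds fall off more slowly than stresses, that is, for $a<1$.  In
the limit of small $f$ it ends at $a_c<1/2$.  Between $a_c$ and $1$ the
distribution is still broad, but on logarithmic scales it is curved everywhere
above the typical size $f^\mu$.

(iii) For power-law stresses, the formula $\tau=1+\alpha$ fails in the limit of
Result~\ref{r4}, although the condition on the stress tail from which it was
derived holds asymptotically.  The density corresponding to the right-hand side
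of Equation~\eqref{bessel} has local exponent
$1+\sqrt{\beta/X}-3/(4X)+\cdots$.  For Lorentzian stresses, $\beta=1$, this is
about $1.3$ at $s=10^{-2}$ and $1.25$ at $s=10^{-4}$, close to the measured
$1.30\pm0.08$.  The comparison is only indicative, since the simulations had
finite $f$ and $\sigma$.

Some robustness remains, and can now be stated exactly.  Any two models with
the same limiting hazard ratio have the same $\tau$ and the same $I(\gamma)$,
whether their distributions are exponential, Gaussian or algebraic.

Our analysis has limits.  The asymptotic statements concern cumulative
distributions, and at finite $f$ they have logarithmic accuracy only.  Uniform
thresholds with exponential or Gaussian stresses are covered by
Result~\ref{r1}, but we have not extracted their asymptotics here.  We have also
not treated the lattice version of the model, in which the agents interact.

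\section{Conclusions}
\label{conclude}
We have obtained the stationary distribution of event sizes in the coherent
noise model without approximation, by decomposing the history of the stress at
its records.  When thresholds and stresses have comparable hazard rates, the
exponent is $\tau=1+\kappa$, where $\kappa$ is the root of
Equation~\eqref{kappa}.  It takes every value between one and two, and the power
law ends at a sharp transition.  The largest events are multifractal, and weak
power-law stresses acting on uniform thresholds give $\tau=1$ when aging is
negligible.  All of these effects come from the fluctuations which the
time-averaged approximation leaves out.

\end{document}
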